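\documentclass[11pt,reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Stable sheaves on a product of two curves]{On the existence of stable sheaves on a product of two curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
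We determine which moduli spaces of semistable torsion-free sheaves are non-empty on a product of two curves of genus at least 2 whose Jacobians have no common isogeny factor. In every rank and for every polarisation, the only condition is Bogomolov's inequality. To our knowledge, these are the first surfaces of general type for which the existence problem has been solved.

We also show that the sheaves can be chosen to be slope-stable vector bundles, apart from an explicit finite list of cases in each rank. In rank 2 the list has two entries, and both are true exceptions. The bundles are extensions of exterior products of stable bundles on the two curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Semistable sheaves}
Let $C$ and $C'$ be smooth projective complex curves of genera $g,g'\geq 2$, and let $S=C\times C'$. For $x\in C$ and $y\in C'$, we write $C_y=C\times\{y\}$ and $C'_x=\{x\}\times C'$. We identify $v=(r,d,d',s)\in\BZ^4$ with the Chern character
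\[ \bigl(r,\ d\,[C'_x]+d'\,[C_y],\ s\,[\mathrm{pt}]\bigr), \]
and we use the polarisations
\[ H_h=[C_y]+h\,[C'_x],\qquad h>0. \]
A very general pair of curves satisfies
\begin{equation}\label{nocorr}
\Hom(\Jac(C),\Jac(C'))=0.
\end{equation}
In that case $\Pic(S)=\Pic(C)\times\Pic(C')$, so every Chern character and, up to scaling, every polarisation of $S$ has the form above. Put
\[ n=n(v):=dd'-rs, \qquad\text{so that}\qquad 2n=2rc_2-(r-1)c_1^2. \]
For rational $h$, let $M_h(v)$ be the moduli space of sheaves of class $v$ which are Gieseker-semistable with respect to $H_h$.

\begin{thml}\label{thmA}
Let $r\geq1$ and $h\in\BQ_{>0}$. Then
\[ M_h(v)\neq\emptyset \iff n(v)\geq 0. \]
\end{thml}

The theorem holds for all $C$ and $C'$. Under \eqref{nocorr}, it settles the existence problem on $S$ for all classes of positive rank and all polarisations.

Deciding when a moduli space of sheaves on a surface is non-empty is a central problem of the subject, see the introduction of \cite{CH21}. The answer is also the input needed to compute nef cones of moduli spaces \cite{CH18}. It is known for $\mathbb P^2$ by Dr\'ezet--Le Potier \cite{DLP}, for Hirzebruch surfaces by Coskun--Huizenga \cite{CH21}, and for some other surfaces of non-positive Kodaira dimension, such as abelian, K3 and bielliptic surfaces \cite{Yo01,Yo03,Nu}.

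On an arbitrary surface, Bogomolov's inequality is necessary, and stable bundles exist once $c_2$ is large \cite{Ta,HiL,LQ,OG}. These results leave a wide gap. For example, the explicit bound of Li--Qin \cite{LQ} grows both with the geometric genus and with the degree of the polarisation. On our surface $S$, the expected dimension of the moduli space with fixed determinant is
\[ 2n-(r^2-1)(g-1)(g'-1). \]
Theorem \ref{thmA} therefore includes the whole range in which this number is negative.

\subsection{Stable bundles}
We next ask for vector bundles which are $\mu_h$-stable, that is, slope-stable with respect to $H_h$. Here $h$ may be any positive real number.

In Definition \ref{defW}, we attach to $(r,d)$ an explicit finite set
\[ W(r,d)\subset \BQ\cap(0,r^2/4]. \]
It depends only on $r$ and on $d$ modulo $r$, and it is empty if $r\mid d$. We call a pair $(v,h)$ \textit{special} if
\[ nh\in W(r,d)\qquad\text{and}\qquad n/h\in W(r,d'). \]
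Multiplying the two numbers shows that a special pair has $0<n\leq r^2/4$. Hence, up to twists by line bundles, there are finitely many special pairs in each rank, and all have rational $h$. We say that $v$ has \textit{charge one} if it is a twist of $(r,0,0,-1)$.

\begin{thml}\label{thmB}
Let $r\geq2$, $n(v)\geq0$ and $h\in\BR_{>0}$. If $(v,h)$ is not special, then there is a $\mu_h$-stable torsion-free sheaf of class $v$. If moreover $v$ does not have charge one, then there is a $\mu_h$-stable vector bundle of class $v$.
\end{thml}

For instance, give $S$ a product K\"ahler metric for which the ratio of the areas of $C$ and $C'$ is irrational. By Theorem \ref{thmB} and \cite{Do,UY}, every smooth Hermitian bundle of class $v$ with $r\geq 2$ and $n\geq0$, not of charge one, carries an irreducible projectively anti-self-dual connection.

Neither hypothesis of Theorem \ref{thmB} can be dropped. In rank 2 they describe the exceptions exactly.

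\begin{thml}\label{thmC}
Assume \eqref{nocorr}. Let $r=2$, $n(v)\geq 0$ and $h\in\BR_{>0}$. There is no $\mu_h$-stable vector bundle of class $v$ if and only if
\begin{itemize}
\item[(i)] $d$ and $d'$ are even and $n=2$, or
\item[(ii)] $d$ and $d'$ are odd, $n=1$ and $h=1$.
\end{itemize}
\end{thml}

\subsection{Methods}
Deformations of sheaves on $S$ are obstructed, and Riemann--Roch does not produce the extensions needed to cross a wall. We therefore make all our choices on the two curves.

A class $v$ is an element of $\BZ^2\otimes\BZ^2$, where the two factors record rank and degree on $C$ and on $C'$. The Euclidean algorithm for $(r,d)$ gives a sequence of bases $(a_i,b_i)$ of the first factor, and hence a sequence of decompositions
\[ v=a_i\otimes p_i+b_i\otimes q_i. \]
Each decomposition determines a wall $h=h_i$, on which its two summands have the same slope. Our main step is to construct a \textit{single} bundle which realises \textit{two consecutive} decompositions by exact sequences. This bundle is semistable on both walls, and it follows that it is stable between them. The construction uses short exact sequences of stable bundles on $C$ and $C'$. These exist by Lange's conjecture, proved for all curves by Russo--Teixidor i Bigas \cite{RT}.

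The algorithm can be run on either curve, and the special pairs are those which lie on a wall both times. If $d/r$ or $d'/r$ is an integer, we use a different construction. It gives a bundle which is semistable on the general fibres of both projections.

Several ingredients have precedents. Crossing a wall by reversing an extension is standard, see Qin \cite{Qin}, and intervals of stability are used throughout \cite{CH21}. Our exact sequences are analogues of the semi-homogeneous presentations of Mukai and Yanagida--Yoshioka on abelian surfaces \cite{YY}. Walls indexed by bases of $\BZ^2$ also occur in Sen's study of dyons \cite{Sen}. The proof of Lemma \ref{curve} uses secant varieties in extension spaces, following Lange--Narasimhan \cite{LN}.

\subsection{Remaining cases}
Theorem \ref{thmA} has no exceptions. For $r\geq3$, we do not decide whether slope-stable sheaves exist for special pairs, or whether a slope-stable sheaf of charge one can be locally free. If \eqref{nocorr} fails, then $S$ has further divisor classes coming from correspondences. We do not treat first Chern classes or polarisations which involve them.

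\subsection{Notation and conventions}
We work over $\BC$. The class of a sheaf on a curve is the vector $(\rk,\deg)\in\BZ^2$. For $u=(\rho,\delta)$ and $u'=(\rho',\delta')$, we put
\[ [u,u']=\rho\delta'-\rho'\delta,\qquad u\otimes u'=(\rho\rho',\,\delta\rho',\,\rho\delta',\,\delta\delta'), \]
and $\mu(u)=\delta/\rho$ if $\rho>0$. If $U$ and $U'$ are sheaves of classes $u$ and $u'$ on $C$ and $C'$, then $U\boxtimes U'$ has class $u\otimes u'$.

For a torsion-free sheaf $F$ on $S$, we write
\[ \mu(F)=\frac{c_1(F)\cdot C_y}{\rk F},\qquad \mu'(F)=\frac{c_1(F)\cdot C'_x}{\rk F},\qquad \mu_h(F)=\mu(F)+h\mu'(F). \]
Thus $\mu_h$ is the slope with respect to $H_h$. A subsheaf $G\subset F$ is \textit{proper} if $0<\rk G<\rk F$. Slope-stability may be tested on proper saturated subsheaves.

Twisting by a line bundle preserves $n$ and $\mu_h$-stability. Exchanging $C$ and $C'$ replaces $(r,d,d',s)$ by $(r,d',d,s)$ and $h$ by $1/h$.

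\section{Exterior products}

\subsection{Preliminaries}
We need two existence statements on a smooth projective curve $\Gamma$ of genus at least 2. The first is Lange's conjecture \cite{La}.

\begin{thm}[{\cite[Theorems 0.1, 0.2 and Proposition 1.4]{RT}}]\label{lange}
Let $u_1,u_2\in\BZ^2$ be classes of positive rank with $[u_1,u_2]>0$. There is an exact sequence
\[ 0\to U_1\to U\to U_2\to0 \]
of stable vector bundles on $\Gamma$ in which $U_i$ has class $u_i$.
\end{thm}

The second is well known, and we include the argument.

\begin{lemma}\label{hecke}
Let $\rho\geq1$ and $e<e'$. There is an injection of sheaves $Q\to P$ between stable bundles of classes $(\rho,e)$ and $(\rho,e')$ on $\Gamma$.
\end{lemma}

\begin{proof}
Consider the stack of chains $U_e\subset U_{e+1}\subset\dots\subset U_{e'}$, where $U_j$ is a bundle of class $(\rho,j)$. Each term is obtained from a neighbouring term by choosing a point of $\Gamma$ and a line or a hyperplane in the fibre. So the maps sending a chain to $U_e$ and to $U_{e'}$ are smooth and surjective with irreducible fibres. The stack of bundles of a given class is irreducible, hence so is the stack of chains. Stability of $U_e$ and stability of $U_{e'}$ define two non-empty open substacks, which must meet.
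\end{proof}

\subsection{Restriction to fibres}
The two slopes $\mu$ and $\mu'$ are controlled by the two families of fibres.

\begin{lemma}\label{fibres}
Let $F$ be a vector bundle on $S$ and let $G\subset F$ be a proper subsheaf. If $F|_{C_y}$ is semistable for general $y$, then $\mu(G)\leq\mu(F)$. If it is stable, the inequality is strict. The same holds for $F|_{C'_x}$ and $\mu'$.
\end{lemma}

\begin{proof}
For general $y$, the restriction $G|_{C_y}$ is a subsheaf of $F|_{C_y}$ of rank $\rk G$ and slope $\mu(G)$.
\end{proof}

\begin{defn}
A \textit{block} is a bundle $U\boxtimes U'$, where $U$ and $U'$ are stable bundles on $C$ and $C'$.
\end{defn}

\begin{lemma}\label{block}
A block is $\mu_h$-stable for every $h>0$.
\end{lemma}

\begin{proof}
Let $F=U\boxtimes U'$, and suppose that $G\subset F$ is a proper saturated subsheaf with $\mu_h(G)\geq\mu_h(F)$. By Lemma \ref{fibres}, we have $\mu(G)=\mu(F)$ and $\mu'(G)=\mu'(F)$.

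The sheaf $G$ is a subbundle away from finitely many points. Choose $(x,y)$ general. Then $G|_{C_y}$ is a subbundle of $U\otimes U'|_y$ of slope $\mu(U)$. As $U$ is stable, it equals $U\otimes R'$ for a subspace $R'\subset U'|_y$. In the same way, $G|_{C'_x}=R\otimes U'$ for a subspace $R\subset U|_x$. At the point $(x,y)$ we obtain
\[ U|_x\otimes R'=R\otimes U'|_y. \]
This forces both sides to be zero or the whole fibre, which is a contradiction.
\end{proof}

\begin{cor}\label{flat}
If $r\geq1$ and $n(v)=0$, there is a vector bundle of class $v$ which is $\mu_h$-stable for every $h>0$.
\end{cor}

\begin{proof}
The integer matrix $\left(\begin{smallmatrix} r&d'\\ d&s\end{smallmatrix}\right)$ has rank one. Hence $v=u\otimes u'$ for some $u,u'\in\BZ^2$ of positive rank. Since $g,g'\geq2$, there are stable bundles of classes $u$ and $u'$.
\end{proof}

\subsection{Extensions of blocks}
On a wall, an extension of two blocks has very few subsheaves of maximal slope.

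\begin{lemma}\label{onwall}
Let $0\to B_1\to F\to B_2\to0$ be an extension of blocks with $\mu_h(B_1)=\mu_h(B_2)$. Then $F$ is $\mu_h$-semistable. If $G\subset F$ is a proper saturated subsheaf with $\mu_h(G)=\mu_h(F)$, then either $G=B_1$, or $G$ maps isomorphically onto $B_2$.
\end{lemma}

\begin{proof}
Semistability follows from Lemma \ref{block}. Let $G_1=G\cap B_1$ and let $G_2$ be the image of $G$ in $B_2$. By stability, each $G_i$ is either zero or has the same rank and $\mu_h$-slope as $B_i$. Since $G$ is proper, exactly one of them is zero.

If $G_2=0$, then $G=B_1$ because $G$ is saturated. Suppose that $G_1=0$. A saturated subsheaf of a bundle on a smooth surface is locally free. So $G\to B_2$ is an injection of bundles of the same rank, and its determinant vanishes on an effective divisor of $H_h$-degree zero. This divisor is empty, since $H_h$ is ample.
\end{proof}

\section{Wall-crossing}\label{secwall}

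Throughout this section, $v=(r,d,d',s)$ satisfies $r\nmid d$ and $n>0$. We write $\mu=d/r$.

\subsection{The Euclidean algorithm}
We define bases $(a_i,b_i)$ of $\BZ^2$, starting from
\[ a_0=(1,\lfloor\mu\rfloor),\qquad b_0=(1,\lfloor\mu\rfloor+1). \]
Given $(a_i,b_i)$, write $(r,d)=\rho_ia_i+\sigma_ib_i$ and set
\[ (a_{i+1},b_{i+1})=\begin{cases}(a_i,\ a_i+b_i)&\text{if }\rho_i>\sigma_i,\\ (a_i+b_i,\ b_i)&\text{if }\rho_i<\sigma_i.\end{cases} \]
The integers $\rho_0$ and $\sigma_0$ are positive, and each step subtracts the smaller of $\rho_i,\sigma_i$ from the larger. The process therefore stops at an index $m$ with $\rho_m=\sigma_m$.

Let $\alpha_i=\mu(a_i)$ and $\beta_i=\mu(b_i)$. For $0\leq i\leq m$ we have
\[ [a_i,b_i]=1,\qquad \alpha_i<\mu<\beta_i, \]
and the intervals $(\alpha_i,\beta_i)$ form a strictly decreasing chain.

\begin{defn}\label{defW}
We put
\[ w_i=r^2(\mu-\alpha_i)(\beta_i-\mu),\qquad W(r,d)=\{w_0,\dots,w_m\}. \]
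If $r\mid d$, we put $W(r,d)=\emptyset$.
\end{defn}

Since $\beta_0-\alpha_0=1$, we have $r^2/4\geq w_0>w_1>\dots>w_m>0$. For example,
\[ W(2,1)=\{1\},\qquad W(3,1)=W(3,2)=\{2,1/2\}. \]

\subsection{Walls}
For each $i$, there are unique $p_i,q_i\in\BZ^2$ with
\[ v=a_i\otimes p_i+b_i\otimes q_i. \]
Their ranks are $\rho_i$ and $\sigma_i$, and
\begin{equation}\label{update}
(p_{i+1},q_{i+1})=\begin{cases}(p_i-q_i,\ q_i)&\text{if }\rho_i>\sigma_i,\\ (p_i,\ q_i-p_i)&\text{if }\rho_i<\sigma_i.\end{cases}
\end{equation}
Viewed as a $2\times2$ matrix, $v$ has determinant $-n=[a_i,b_i]\,[p_i,q_i]$. Hence
\begin{equation}\label{det}
[q_i,p_i]=n>0,\qquad\text{that is,}\qquad \mu(p_i)-\mu(q_i)=\frac{n}{\rho_i\sigma_i}.
\end{equation}
From $[a_i,b_i]=1$ we also obtain
\[ \rho_i=r\rk(b_i)(\beta_i-\mu),\qquad \sigma_i=r\rk(a_i)(\mu-\alpha_i),\qquad \beta_i-\alpha_i=\frac1{\rk(a_i)\rk(b_i)}. \]
It follows that $w_i=\rho_i\sigma_i(\beta_i-\alpha_i)$, and therefore
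\[ \mu_h(a_i\otimes p_i)-\mu_h(b_i\otimes q_i)=\frac{nh-w_i}{\rho_i\sigma_i}. \]
So the two summands have the same slope exactly on the wall
\[ h_i:=w_i/n. \]
The walls divide $\BR_{>0}$ into the intervals
\[ I_0=(h_0,\infty),\qquad I_i=(h_i,h_{i-1})\quad(1\leq i\leq m),\qquad I_{m+1}=(0,h_m). \]

\subsection{One bundle for each interval}
We say that a bundle $F$ has \textit{type} $(v_1\,|\,v_2)$ if there is an exact sequence $0\to B_1\to F\to B_2\to0$ in which $B_j$ is a block of class $v_j$. A bundle can have several types.

\begin{prop}\label{construction}
There are vector bundles $F_0,\dots,F_{m+1}$ of class $v$ with the following properties.
\begin{itemize}
\item[(a)] For $0\leq i\leq m$, the bundle $F_i$ has type $(b_i\otimes q_i\,|\,a_i\otimes p_i)$.
\item[(b)] For $0\leq i\leq m$, the bundle $F_{i+1}$ has type $(a_i\otimes p_i\,|\,b_i\otimes q_i)$.
\item[(c)] The restrictions $F_0|_{C'_x}$ and $F_{m+1}|_{C_y}$ are semistable for general $x$ and $y$.
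\end{itemize}
\end{prop}

\begin{proof}
Fix $0\leq i\leq m$. We construct $F_{i+1}$. By Theorem \ref{lange}, there is an exact sequence of stable bundles on $C$,
\[ 0\to A\to E\to B\to0, \]
of classes $a_i$, $a_i+b_i$ and $b_i$. Let $\phi\colon Q\to P$ be a map between stable bundles of classes $q_i$ and $p_i$ on $C'$, to be chosen below. Define $F_{i+1}$ as the pushout
\[
\begin{array}{ccccccccc}
0&\to&A\boxtimes Q&\to&E\boxtimes Q&\to&B\boxtimes Q&\to&0\\[2pt]
&&\big\downarrow{\scriptstyle 1\boxtimes\phi}&&\big\downarrow&&\big\|&&\\[2pt]
0&\to&A\boxtimes P&\to&F_{i+1}&\to&B\boxtimes Q&\to&0.
\end{array}
\]
The bottom row shows that $F_{i+1}$ is a bundle of class $v$ satisfying (b). The snake lemma gives an exact sequence
\begin{equation}\label{snake}
0\to A\boxtimes\ker\phi\to E\boxtimes Q\to F_{i+1}\to A\boxtimes\coker\phi\to0.
\end{equation}
We now choose $\phi$ according to the ranks $\rho_i$ and $\sigma_i$ of $P$ and $Q$.

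\smallskip
\textit{Case $\rho_i>\sigma_i$.} By \eqref{det}, we have $[q_i,p_i-q_i]>0$. By Theorem \ref{lange}, we can take $\phi$ injective, with cokernel a stable bundle $T$ of class $p_i-q_i$. Then \eqref{snake} becomes
\[ 0\to E\boxtimes Q\to F_{i+1}\to A\boxtimes T\to0. \]
By \eqref{update}, this is property (a) for $F_{i+1}$.

\smallskip
\textit{Case $\rho_i<\sigma_i$.} Now $[q_i-p_i,p_i]>0$. We can take $\phi$ surjective, with kernel a stable bundle $T$ of class $q_i-p_i$. By \eqref{snake}, we have $F_{i+1}=(E\boxtimes Q)/(A\boxtimes T)$. The image of $E\boxtimes T$ in this quotient gives
\[ 0\to B\boxtimes T\to F_{i+1}\to E\boxtimes P\to0. \]
This is again property (a) for $F_{i+1}$.

\smallskip
\textit{Case $\rho_i=\sigma_i$.} Here $i=m$, and $\deg q_m<\deg p_m$ by \eqref{det}. By Lemma \ref{hecke}, we can take $\phi$ injective with torsion cokernel. For $y$ outside the support of the cokernel, \eqref{snake} gives $F_{m+1}|_{C_y}\cong E^{\oplus\sigma_m}$. This bundle is semistable.

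\smallskip
It remains to construct $F_0$, which we do by exchanging the curves in the last case. Let $A$ be a line bundle of class $a_0$ on $C$, and let $B=A(x_0)$ for a point $x_0\in C$. By \eqref{det} and Theorem \ref{lange}, there is an exact sequence $0\to Q\to U\to P\to0$ of stable bundles on $C'$, with $Q$ and $P$ of classes $q_0$ and $p_0$. Take its exterior product with $A$ and push out along $A\boxtimes Q\to B\boxtimes Q$. We obtain
\[ 0\to B\boxtimes Q\to F_0\to A\boxtimes P\to0, \]
which is property (a) for $F_0$. For $x\neq x_0$, the restriction $F_0|_{C'_x}$ is the stable bundle $U$.
\end{proof}

\begin{thm}\label{chambers}
For $0\leq i\leq m+1$, the bundle $F_i$ is $\mu_h$-stable for every $h\in I_i$. In particular, a $\mu_h$-stable bundle of class $v$ exists whenever $nh\notin W(r,d)$.
\end{thm}

\begin{proof}
Let $G\subset F_i$ be a proper saturated subsheaf. Consider the affine function
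\[ \ell(h)=\mu_h(G)-\mu_h(F_i)=\lambda+h\lambda',\]
where $\lambda=\mu(G)-\mu(F_i)$ and $\lambda'=\mu'(G)-\mu'(F_i)$. By Lemma \ref{onwall} and properties (a) and (b), we have $\ell(h_j)\leq0$ for every wall $h_j$ bounding $I_i$. By Lemma \ref{fibres} and property (c), we have $\lambda'\leq0$ if $i=0$, and $\lambda\leq0$ if $i=m+1$. In every case, $\ell$ is either negative on $I_i$ or identically zero.

Suppose it is identically zero, and let $h_j$ be a wall bounding $I_i$. By Lemma \ref{onwall}, the sheaf $G$ has class $a_j\otimes p_j$ or $b_j\otimes q_j$. Then $\mu(G)$ equals $\alpha_j$ or $\beta_j$. Since $\alpha_j<\mu<\beta_j$, this contradicts $\lambda=0$.
\end{proof}

\subsection{Gieseker stability on a wall}
On each wall, one of the two neighbouring bundles stays Gieseker-semistable.

\begin{prop}\label{gieseker}
For $0\leq i\leq m$, at least one of $F_i$ and $F_{i+1}$ is Gieseker-semistable with respect to $H_{h_i}$.
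\end{prop}

\begin{proof}
Both bundles are extensions of blocks of classes $a_i\otimes p_i$ and $b_i\otimes q_i$, in opposite orders. Choose the one, say $0\to B_1\to F\to B_2\to0$, for which
\[ \frac{\chi(B_1)}{\rk B_1}\leq\frac{\chi(B_2)}{\rk B_2}. \]
The extension does not split, because $F$ is slope-stable for some polarisation by Theorem \ref{chambers}. By Lemma \ref{onwall}, the bundle $F$ is $\mu_{h_i}$-semistable, and $B_1$ is its only proper saturated subsheaf of the same slope. The reduced Hilbert polynomials of $B_1$ and $F$ differ only in the constant term, and $\chi(B_1)/\rk B_1\leq\chi(F)/\rk F$.
\end{proof}

\section{Integral slopes}

In this section we treat classes with $r\geq2$, $r\mid d'$ and $n>0$. After a twist, such a class is
\[ v=(r,d,0,-k),\qquad 0\leq d<r,\quad k\geq1. \]
It has charge one exactly when $(d,k)=(0,1)$.

\subsection{A stable bundle with two quotients}
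We first construct a stable bundle on $C$ with two generically complementary quotients.

\begin{lemma}\label{curve}
Let $r\geq2$, $0\leq d<r$ and $k\geq1$, with $(d,k)\neq(0,1)$. There is a stable bundle $V$ of class $(r,d)$ on $C$, with a line subbundle $L\subset V$ of degree $1-k$ and a line bundle quotient $V\to M$ of degree $1$, such that the composite $L\to M$ is non-zero.
\end{lemma}

\begin{proof}
We construct $V$ as an extension of $M$ by a bundle $K$ of class $(r-1,d-1)$.

\smallskip
\textit{Step 1: the choice of $K$.} A general stable bundle $K$ of this class has only finitely many proper subbundles $K_1$ with
\begin{equation}\label{gap}
\mu(K/K_1)-\mu(K_1)\leq1.
\end{equation}
Indeed, the left-hand side is positive by stability, so only finitely many classes of $K_1$ occur. For a fixed class, the dimension of the stack of pairs $K_1\subset K$ minus that of the stack of bundles $K$ is
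\[ \chi(K_1^\vee\otimes K/K_1)=\rk(K_1)\rk(K/K_1)\bigl(\mu(K/K_1)-\mu(K_1)+1-g\bigr)\leq0. \]
So the fibre over a general $K$ is finite or empty. We fix such a $K$ and any line bundle $M$ of degree 1.

\smallskip
\textit{Step 2: the extension space.} Let $X=\Ext^1(M,K)$. By Riemann--Roch,
\begin{equation}\label{dimX}
\dim X\geq r-d+(r-1)(g-1).
\end{equation}
Let $Y$ be the total space of the bundle $K\otimes M^{-1}\otimes\omega_C^{-1}$, whose fibre at $x$ is $\Hom(M,K(x)|_x)$. The connecting maps of the sequences $0\to K\to K(x)\to K(x)|_x\to0$ define a morphism $\partial\colon Y\to X$, linear on fibres. By Serre duality, it is dual to the evaluation of sections of $K^\vee\otimes M\otimes\omega_C$. Hence the closure $\Sigma$ of its image spans $X$. It is an irreducible cone of dimension at most $r$. If the inclusion $M(-x)\to M$ lifts to the extension defined by $\xi\in X$, then $\xi\in\Sigma$.

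\smallskip
\textit{Step 3: extensions which are not stable.} Let $0\to K\to V\to M\to0$ have class $\xi$, and let $G\subset V$ be a proper subbundle with $\mu(G)\geq d/r$. Since $K$ is stable and $\mu(K)<d/r$, the image of $G$ in $M$ is non-zero. Write it as $M(-Z)$ for an effective divisor $Z$. Then $K_1=G\cap K$ is a subbundle of $K$ of some rank $\rho<r-1$, and
\begin{equation}\label{destab}
\deg K_1+1-\deg Z\geq(\rho+1)d/r.
\end{equation}

Suppose $Z\neq0$. If $K_1\neq0$, then $\deg K_1<\rho d/r$, which contradicts \eqref{destab}. So $K_1=0$, and \eqref{destab} forces $d=0$ and $\deg Z=1$. In this case $\xi\in\Sigma$.

Suppose $Z=0$. Then $G/K_1$ splits the induced extension of $M$ by $K/K_1$. So $\xi$ lies in the kernel of the surjection
\[ X\to\Ext^1(M,K/K_1). \]
We have $K/K_1\cong V/G$, hence $\mu(K/K_1)\leq d/r<1$. The target is therefore non-zero by Riemann--Roch, and the kernel is not all of $X$. If $K_1\neq0$, then \eqref{destab} gives $\mu(K_1)\geq d/r-1$, so $K_1$ satisfies \eqref{gap}. Thus only finitely many $K_1$ occur.

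We conclude that $V$ is stable whenever $\xi$ avoids a closed subset $\Omega\subset X$. This subset is a finite union of linear subspaces different from $X$, together with $\Sigma$ if $d=0$.

\smallskip
\textit{Step 4: the choice of $\xi$.} Consider the morphism
\[ Y^k\to X,\qquad(\eta_1,\dots,\eta_k)\mapsto\partial\eta_1+\dots+\partial\eta_k. \]
Its image contains $\partial(Y)$, so it spans $X$. If $d=0$, then $k\geq2$, and we claim that the image is not contained in $\Sigma$. Otherwise the cone $\Sigma$ would be closed under addition, hence equal to $X$. This is impossible, since $\dim X>r$ by \eqref{dimX}.

As $Y^k$ is irreducible, a general point of $Y^k$ therefore maps outside $\Omega$. We may also assume that the $\eta_j$ are non-zero and lie over distinct points $x_j$. Put $D=x_1+\dots+x_k$. The $\eta_j$ define a map $\eta\colon M\to K(D)|_D$, and the corresponding extension is the stable bundle
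\[ V=\bigl\{(\kappa,t)\in K(D)\oplus M\ :\ \kappa|_D=\eta(t)\bigr\}. \]
Let $L$ be the kernel of the projection $V\to K(D)$. It is a subbundle, since $V/L$ is torsion-free. It maps isomorphically onto $\ker\eta=M(-D)$, so it has degree $1-k$.
\end{proof}

\subsection{Modification along two fibres}
The two quotients of $V$ give a bundle on $S$ which is stable for all polarisations at once.

\begin{thm}\label{integral}
Let $r\geq2$ and $n(v)>0$. Assume that $r$ divides $d$ or $d'$, and that $v$ does not have charge one. Then there is a vector bundle of class $v$ which is $\mu_h$-stable for every $h>0$.
\end{thm}

\begin{proof}
After exchanging the curves and twisting, we may assume that $v=(r,d,0,-k)$ with $d$ and $k$ as in Lemma \ref{curve}. Take $L$, $V$ and $M$ from that lemma, and choose distinct points $y_1,y_2\in C'$. Define $F$ by the exact sequence
\[ 0\to F\to V\boxtimes\CO_{C'}(y_1)\to (M\boxtimes\CO_{y_1})\oplus\bigl((V/L)\boxtimes\CO_{y_2}\bigr)\to0. \]
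It is an elementary modification along two disjoint smooth curves, so it is locally free. Its class is
\[ (r,d)\otimes(1,1)-(r,d+k)\otimes(0,1)=(r,d,0,-k). \]

For $y\neq y_1,y_2$, the restriction $F|_{C_y}$ is the stable bundle $V$. Now let $x$ be a point at which $L\to M$ does not vanish. Then $V|_x\to M|_x\oplus(V/L)|_x$ is an isomorphism. The last term of the sequence is flat over $C$, so the sequence stays exact on $C'_x$. It follows that
\[ F|_{C'_x}\cong\CO_{C'}\oplus\CO_{C'}(y_1-y_2)^{\oplus(r-1)}, \]
which is semistable. By Lemma \ref{fibres}, every proper subsheaf $G\subset F$ satisfies $\mu(G)<\mu(F)$ and $\mu'(G)\leq\mu'(F)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
If $n=0$, apply Corollary \ref{flat}. If $v$ has charge one, we may assume $v=(r,0,0,-1)$. Take a block of class $(r,0,0,0)$ and a surjection from it onto the structure sheaf of a point. The kernel has class $v$, and it is $\mu_h$-stable by Lemma \ref{block}.

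Now let $n>0$, and assume that $v$ does not have charge one. If $r$ divides $d$ or $d'$, apply Theorem \ref{integral}. Otherwise, since $(v,h)$ is not special, we have $nh\notin W(r,d)$ or $n/h\notin W(r,d')$. In the first case, Theorem \ref{chambers} gives a $\mu_h$-stable bundle. In the second case, it does so after exchanging the curves. \qed

\subsection{Proof of Theorem \ref{thmA}}
The condition $n\geq0$ is necessary by Bogomolov's inequality \cite[Theorem 3.4.1]{HL}. Assume that it holds.

If $r=1$, take a line bundle tensored with the ideal sheaf of $n$ points. If $r\geq2$ and $(v,h)$ is not special, Theorem \ref{thmB} gives a $\mu_h$-stable sheaf, which is Gieseker-stable. If $(v,h)$ is special, then $r\nmid d$, $n>0$, and $h$ is one of the walls $h_i$ of Section \ref{secwall}. Proposition \ref{gieseker} then gives a Gieseker-semistable bundle of class $v$. \qed

\section{Rank two}

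In this section we assume \eqref{nocorr}. A line bundle on $S$ has \textit{bidegree} $(a,b)$ if its degrees on $C_y$ and $C'_x$ are $a$ and $b$. We use Bogomolov's inequality for slope-stable bundles with rational $h$.

\subsection{Two formulas}
Let $F$ be a bundle of class $(2,d,d',s)$. A saturated line subsheaf of bidegree $(a,b)$ has as quotient a line bundle tensored with an ideal sheaf of some colength $l$. Thus $s=ab+(d-a)(d'-b)-l$, which gives
\begin{equation}\label{sub}
n(F)=2l-(d-2a)(d'-2b)\geq-(d-2a)(d'-2b).
\end{equation}

Next, let $F|_{C_y}\to N$ be a line bundle quotient of degree $e$, and let
\begin{equation}\label{mod}
F^-=\ker(F\to N\boxtimes\CO_y).
\end{equation}
This is a bundle of class $(2,d,d'-1,s-e)$, so
\begin{equation}\label{drop}
n(F^-)=n(F)-d+2e.
\end{equation}

\subsection{Bundles of small discriminant}
We now view $F$ as a family of bundles on $C$ parametrised by $C'$.

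\begin{lemma}\label{theta}
Let $F$ be a vector bundle of class $(2,d,d',s)$.
\begin{itemize}
\item[(a)] If $n(F)=\gcd(2,d)$, then $F|_{C_y}$ fails to be semistable for some $y$.
\item[(b)] Suppose that $d$ is odd, $n(F)\leq0$, and every line subsheaf of $F$ has $\mu<d/2$. Then $n(F)=0$ and $F\cong V\boxtimes N'$, where $V$ is a bundle on $C$ and $N'$ is a line bundle on $C'$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\det F=\Lambda\boxtimes\Lambda'$ and $c=\gcd(2,d)$. Suppose for the moment that all $F|_{C_y}$ are semistable. They define a morphism
\[ f\colon C'\to\mathrm{SU}_C(2,\Lambda) \]
to the moduli space of semistable rank 2 bundles with determinant $\Lambda$. Let $\Theta$ be the ample generator of its Picard group, and let $\pi\colon S\to C'$ be the projection. By \cite{DN}, the pullback $f^*\Theta$ is the inverse of $\det R\pi_*(F\otimes (G\boxtimes\CO_{C'}))$, where $G$ is any bundle on $C$ with $\rk G=2/c$ and $\chi(G)=-d/c$. By Grothendieck--Riemann--Roch,
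\begin{equation}\label{degree}
\deg f^*\Theta=-s\rk G-d'\chi(G)=n(F)/c.
\end{equation}

(a) The line bundle $\Theta$ is globally generated, by \cite{Ra} for even $d$ and by \cite{BV} for odd $d$. If all restrictions were semistable, then by \eqref{degree} the curve $C'$ would carry a globally generated line bundle of degree 1. This is impossible, since $g'>0$.

(b) The slopes $\mu'$ of subsheaves of $F$ are bounded above, because $F$ embeds in a direct sum of line bundles. The hypothesis therefore implies that $F$, and every modification $F^-$ as in \eqref{mod}, is $\mu_h$-stable for small $h$. Bogomolov's inequality gives $n(F)=0$ and $n(F^-)\geq0$. By \eqref{drop}, every line bundle quotient of every $F|_{C_y}$ has degree at least $d/2$. As $d$ is odd, all $F|_{C_y}$ are stable.

By \eqref{degree} and the ampleness of $\Theta$, the map $f$ is constant. So all $F|_{C_y}$ are isomorphic to one stable bundle $V$. Hence $F\cong V\boxtimes N'$ with $N'=\pi_*\mathcal{H}om(V\boxtimes\CO_{C'},F)$.
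\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Case (i) is the case of charge one. Since $W(2,1)=\{1\}$, case (ii) is the only special pair in rank 2. In all other cases, Theorem \ref{thmB} provides a stable bundle. It remains to exclude (i) and (ii).

\subsubsection{Case \textup{(i)}}
After a twist, suppose that $F$ is a $\mu_h$-stable bundle of class $(2,0,0,-1)$. A saturated line subsheaf of bidegree $(a,b)$ satisfies $ab\geq0$ by \eqref{sub}, and $a+hb<0$ by stability. Hence every line subsheaf of $F$ has
\begin{equation}\label{negative}
a\leq0,\qquad b\leq0,\qquad (a,b)\neq(0,0).
\end{equation}

By Lemma \ref{theta}(a), some $F|_{C_y}$ has a line bundle quotient $N$ of degree $e\leq-1$. The modification $F^-$ has class $(2,0,-1,-1-e)$ and $n(F^-)=2+2e$. It is $\mu_1$-stable by \eqref{negative}. So $e=-1$ and $n(F^-)=0$.

A saturated line subsheaf of $F^-$ with $b=0$ would have $a\leq-1$ by \eqref{negative}, and \eqref{sub} would give $0\geq-2a>0$. Thus all line subsheaves of $F^-$ have $b\leq-1$. By Lemma \ref{theta}(b) with the curves exchanged, $F^-\cong N_0\boxtimes V'$, where $N_0$ is a line bundle of degree 0 on $C$.

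The bundle $F^-|_{C_y}\cong N_0^{\oplus2}$ surjects onto the kernel of $F|_{C_y}\to N$, which is a line bundle of degree 1. Twisting by $N_0^{-1}$, we obtain a globally generated line bundle of degree 1 on $C$. This contradicts $g>0$.

\subsubsection{Case \textup{(ii)}}
After a twist, suppose that $F$ is a $\mu_1$-stable bundle of class $(2,1,1,0)$. A saturated line subsheaf of bidegree $(a,b)$ satisfies $(1-2a)(1-2b)\geq-1$ by \eqref{sub}, and $a+b\leq0$ by stability. Hence every line subsheaf of $F$ has $a\leq0$ and $b\leq0$.

By Lemma \ref{theta}(a), some $F|_{C_y}$ has a line bundle quotient $N$ of degree $e\leq0$. The modification $F^-$ has class $(2,1,0,-e)$ and $n(F^-)=2e\leq 0$. By Lemma \ref{theta}(b), we have $e=0$ and $F^-\cong V\boxtimes N'$ with $\deg N'=0$. Consider the inclusions
\[ V\boxtimes N'=F^-\subset F\subset F^-(C_y)=V\boxtimes N'(y). \]
They identify $N=F/F^-$ with a subsheaf of $V$, and $F$ with the preimage of this subsheaf. So $F$ contains $N\boxtimes N'(y)$, which has bidegree $(0,1)$. This contradicts $b\leq0$ and completes the proof. \qed

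\begin{thebibliography}{DLP85}

\bibitem[BV99]{BV}
S.~Brivio and A.~Verra, \emph{On the theta divisor of $SU(2,1)$}, Internat. J. Math. \textbf{10} (1999), 925--942.

\bibitem[CH18]{CH18}
I.~Coskun and J.~Huizenga, \emph{The nef cone of the moduli space of sheaves and strong Bogomolov inequalities}, Israel J. Math. \textbf{226} (2018), 205--236.

\bibitem[CH21]{CH21}
I.~Coskun and J.~Huizenga, \emph{Existence of semistable sheaves on Hirzebruch surfaces}, Adv. Math. \textbf{381} (2021), 107636.

\bibitem[Don85]{Do}
S.~K. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. \textbf{50} (1985), 1--26.

\bibitem[DLP85]{DLP}
J.-M. Dr\'ezet and J.~Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\mathbb P_2$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 193--243.

\bibitem[DN89]{DN}
J.-M. Dr\'ezet and M.~S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

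\bibitem[HL93]{HiL}
A.~Hirschowitz and Y.~Laszlo, \emph{\`A propos de l'existence de fibr\'es stables sur les surfaces}, arXiv:alg-geom/9310008 (1993).

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Lan83]{La}
H.~Lange, \emph{Zur Klassifikation von Regelmannigfaltigkeiten}, Math. Ann. \textbf{262} (1983), 447--459.

\bibitem[LN83]{LN}
H.~Lange and M.~S. Narasimhan, \emph{Maximal subbundles of rank two vector bundles on curves}, Math. Ann. \textbf{266} (1983), 55--72.

\bibitem[LQ94]{LQ}
W.-P. Li and Z.~Qin, \emph{Stable vector bundles on algebraic surfaces}, Trans. Amer. Math. Soc. \textbf{345} (1994), 833--852.

\bibitem[Nue21]{Nu}
H.~Nuer, \emph{Stable sheaves on bielliptic surfaces: from the classical to the modern}, arXiv:2107.13370 (2021).

\bibitem[O'G96]{OG}
K.~G. O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. \textbf{123} (1996), 141--207.

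\bibitem[Qin93]{Qin}
Z.~Qin, \emph{Equivalence classes of polarizations and moduli spaces of sheaves}, J. Differential Geom. \textbf{37} (1993), 397--415.

\bibitem[Ray82]{Ra}
M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[RT99]{RT}
B.~Russo and M.~Teixidor i Bigas, \emph{On a conjecture of Lange}, J. Algebraic Geom. \textbf{8} (1999), 483--496. Numbering as in arXiv:alg-geom/9710019.

\bibitem[Sen07]{Sen}
A.~Sen, \emph{Walls of marginal stability and dyon spectrum in $\mathcal N=4$ supersymmetric string theories}, J. High Energy Phys. (2007), no.~5, 039.

\bibitem[Tau84]{Ta}
C.~H. Taubes, \emph{Self-dual connections on 4-manifolds with indefinite intersection matrix}, J. Differential Geom. \textbf{19} (1984), 517--560.

\bibitem[UY86]{UY}
K.~Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

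\bibitem[YY13]{YY}
S.~Yanagida and K.~Yoshioka, \emph{Semi-homogeneous sheaves, Fourier--Mukai transforms and moduli of stable sheaves on abelian surfaces}, J. Reine Angew. Math. \textbf{684} (2013), 31--86.

\bibitem[Yos01]{Yo01}
K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. \textbf{321} (2001), 817--884.

\bibitem[Yos03]{Yo03}
K.~Yoshioka, \emph{Twisted stability and Fourier--Mukai transform I}, Compositio Math. \textbf{138} (2003), 261--288.

\end{thebibliography}

\end{document}
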